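\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\da}{{\dot\alpha}}
\newcommand{\dbe}{{\dot\beta}}
\newcommand{\DD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ts}{\tilde s}
\newcommand{\dd}{{\sf d}}

\begin{document}

\begin{center}
{\large\bfseries All invariant actions and candidate anomalies of an alternative off-shell formulation of 4D supergravity}
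\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The antifield independent local BRST cohomology is computed at every ghost number for the off-shell formulation of D=4, N=1 supergravity with a non-gauge auxiliary 2-form, coupled to chiral, Yang-Mills and linear multiplets. Every invariant action is a chiral density plus $BF$ couplings of linear multiplets, and the redundancies of this description are determined. The Einstein-Hilbert and Fayet-Iliopoulos terms are chiral densities too. The cohomology embeds into that of the bosonic gauge symmetries, so that supersymmetry has no anomaly of its own. The embedding is proved for new minimal supergravity as well.
\end{abstract}

\section{Introduction}

An off-shell formulation of supergravity fixes the symmetry transformations before an action is chosen. One may therefore ask for all invariant actions and all candidate anomalies. The answers depend on the auxiliary fields. For instance, nonminimal D=4, N=1 supergravity has candidate anomalies of supersymmetry itself \cite{B93}.

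Here we answer both questions for the formulation with 16+16 components which Brandt obtained by deforming new minimal supergravity \cite{B97}. Its auxiliary 2-form has no gauge symmetry, and one of its spinor fields transforms inhomogeneously under supersymmetry. A closely related model was given in \cite{ADJT}. In \cite{B21} Brandt set up a tensor calculus with chiral, Yang-Mills and linear multiplets and, extending results for new minimal supergravity, gave three families $\cL_4,\cL_5,\cL_6$ of invariant Lagrangians. The last two are described there as exceptional, i.e.\ not of the form $\cL_4$. Completeness is not proved in \cite{B21}, and anomalies are not considered.

We prove that $\cL_4$ and $\cL_6$ alone give all invariant actions, with any number of derivatives, and we determine when two of them coincide. We then give a basis of the cohomology at every ghost number and prove that a class is determined by its restriction to vanishing supersymmetry ghosts.

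The closest earlier classifications are also due to Brandt. Actions and candidate anomalies of old and new minimal supergravity with chiral and Yang-Mills multiplets are listed in \cite{B93}. The cohomology of minimal supergravity with Yang-Mills multiplets is computed in \cite{B96}, also with antifields. That paper discusses further matter briefly and takes its results as an indication that supersymmetry itself is not anomalous. Linear multiplets are treated in \cite{B02} for global supersymmetry. We follow the strategy of \cite{B96} and use the supersymmetry algebra cohomology of \cite{B10}. The central step of \cite{B96}, the ``QDS theorem'', rests on a decomposition of all tensors into indecomposable multiplets. We replace it by a short argument for one supercharge, which covers the inhomogeneous transformations, the linear multiplets and smooth functions of the scalar fields.

Section \ref{setup} defines the problem. Section \ref{actions} treats actions, section \ref{higher} treats higher ghost numbers, and section \ref{disc} comments on the results. The cohomological computations are in the appendices. Conventions are those of \cite{B21}, from which we take the tensor calculus and the explicit invariants.

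\section{Supercovariant tensors and BRST complex}\label{setup}

The supergravity multiplet consists of $e_\mu{}^a$, $\psi_\mu$, the R-gauge field $A^{(r)}_\mu$, a spinor $\lambda'$ and the auxiliary fields $b_{\mu\nu}$, $D'$. We add finitely many chiral multiplets $(\phi^m,\chi^m,F^m)$, Yang-Mills multiplets $(A^i_\mu,\lambda^i,D^i)$ and linear multiplets $(\varphi^M,\psi^M,A^M_{\mu\nu})$. The Lie algebra $\cG$, with generators $\delta_I$, is the sum of the Lorentz algebra and a compact algebra spanned by $\delta_{(r)}$ and the $\delta_i$. The latter acts on the $\phi^m$ by antihermitian matrices. Indices $j,k$ label the abelian factors, including R-transformations.

Table 1 lists the basic supercovariant tensors. $B_{ab}$ is the supercovariant version of $b_{\mu\nu}$, $H_a$ and $L^M_a$ are the dual field strengths of $b_{\mu\nu}$ and $A^M_{\mu\nu}$, and $T_{ab}{}^\alpha$ is the gravitino field strength. The dimensions are a bookkeeping device.
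\[
\begin{array}{c|c|c|c}
\mbox{dimension}&1&3/2&2\\ \hline
\mbox{row 1}&\phi&\lambda^i,\ \lambda',\ \bar\psi^M,\ T_{ab}{}^\alpha&\bar F\\
\mbox{row 2}&\varphi^M,\ H_a&\chi,\ \bar\chi&D^i,\ D',\ B_{ab},\ F_{ab}{}^I,\ L_a^M\\
\mbox{row 3}&\bar\phi&\bar\lambda^i,\ \bar\lambda',\ \psi^M,\ \bar T_{ab}{}^\da&F\\
\multicolumn{4}{c}{\rule{0pt}{3.5ex}\mbox{Table 1}}
\end{array}
\]
The irreducible parts of $\bar T_{ab}{}^\da$ are denoted by $\bar S_\da$, $\bar W_{\da\dbe\dot\gamma}$ and $\bar U_{\alpha\beta\da}$. We use the following facts from section 3 of \cite{B21}. The supercovariant algebra contains
\begin{equation}\label{alg}
\begin{gathered}
\{\DD_\alpha,\DD_\beta\}=0,\qquad
\{\DD_\alpha,\bar\DD_\da\}=-2i\DD_{\alpha\da}-\tfrac12F_{\alpha\da}{}^{cd}l_{cd},\\
[\DD_\alpha,\DD_b]=-T_{\alpha b}{}^\gamma\DD_\gamma-F_{\alpha b}{}^I\delta_I ,
\end{gathered}
\end{equation}
where $F_{\alpha\da}{}^{cd}$ and $T_{\alpha b}{}^\gamma$ are linear in $H_a$, and $F_{\alpha b}{}^I$ is linear in $\bar\lambda^i$ and $\bar T$. The operator $\DD_\alpha$ annihilates row 3. Its linear part maps rows 1 and 2 to tensors of the next row and their derivatives. In particular
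\begin{equation}\label{some}
\DD_\alpha\phi=\chi_\alpha,\quad \DD_\alpha\chi_\beta=\varepsilon_{\beta\alpha}F,\quad
\DD_\alpha\varphi^M=\psi^M_\alpha,\quad
\DD_\alpha H^a=\tfrac i2\varepsilon^{abcd}\sigma_{b\alpha\da}\bar T_{cd}{}^\da .
\end{equation}
The tensors $\lambda',D',B_{ab}$ obey the same relations as the gaugino, $D$-field and field strength of an abelian gauge multiplet, except for the first term on the right of each of the equations
\begin{equation}\label{deform}
\begin{aligned}
\DD_\alpha\lambda'^\beta&=\tfrac12\delta_\alpha^\beta-i\delta_\alpha^\beta D'-\sigma^{ab}{}_\alpha{}^\beta B_{ab},\\
\DD_{[a}B_{bc]}&=\tfrac13\varepsilon_{abcd}H^d+iT_{[ab}\sigma_{c]}\bar\lambda'-i\lambda'\sigma_{[a}\bar T_{bc]} .
\end{aligned}
\end{equation}

The BRST differential $s$ and the exterior derivative combine to $\ts=s+d$. It raises the total degree (form degree plus ghost number) by one. On tensors $\cT$ and on the total forms $\tilde\xi^A,\tilde C^I,\tilde Q^M$ of appendix A of \cite{B21}, which have degrees $1,1,2$, it acts as
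\begin{equation}\label{brst}
\begin{aligned}
\ts\,\cT&=(\tilde\xi^A\DD_A+\tilde C^I\delta_I)\cT,&
\ts\,\tilde\xi^A&=\tilde C^Ig_{IB}{}^A\tilde\xi^B-\tfrac12(-)^{|B|}\tilde\xi^B\tilde\xi^CT_{CB}{}^A,\\
\ts\,\tilde Q^M&=\tilde H^M,&
\ts\,\tilde C^I&=\tfrac12f_{KJ}{}^I\tilde C^J\tilde C^K+\tilde F^I .
\end{aligned}
\end{equation}
Here $\tilde F^I$ is quadratic and $\tilde H^M$ is cubic in the $\tilde\xi^A$, with tensors as coefficients, and $\tilde H^M$ is $\cG$-invariant.

Local forms depend smoothly on the undifferentiated vierbein in a convex neighbourhood of $\delta_\mu^a$. For their dependence on the undifferentiated scalars $\phi,\bar\phi,\varphi$ either of two classes of functions may be used:
\begin{itemize}
\item polynomials;
\item smooth functions which generate finite dimensional representations of $\delta_{(r)},\delta_i$, defined on a product $X_\phi\times X_\varphi$ of convex open sets, with $X_\phi$ invariant and containing $0$.
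\end{itemize}
The second class includes all invariant smooth functions. Local forms are polynomial in all other fields, in the derivatives of the fields and in $x^\mu,dx^\mu$. They contain no antifields. Coefficients are complex unless stated otherwise.

Invariant Lagrangians modulo total divergences, and candidate anomalies modulo trivial ones, are the classes of $s$ modulo $d$ on local 4-forms with ghost number $g=0$ and $g=1$, respectively. The algebraic Poincar\'e lemma gives \cite{BBH}
\begin{equation}\label{apl}
H^{g,4}(s|d)\cong H^{g+4}(\ts),\qquad H^0(\ts)=\mathbb C,\qquad H^G(\ts)=0\quad(G=1,2,3).
\end{equation}
We denote by $\TT$ the algebra of local functions of the tensors in table 1 and their supercovariant derivatives. The $\cG$-invariant polynomials in the $\tilde\xi^A$ with coefficients in $\TT$ form a subcomplex $\cI=\bigoplus_G\cI^G$.

\section{Invariant actions}\label{actions}

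Let $Z$ stand for any component of $\bar\phi,\bar\lambda^i,\bar\lambda',\bar S,\bar W$, and let $\cR\subset\TT$ be the algebra of functions of the $Z$, holomorphic in $\bar\phi$. The Lagrangians of \cite{B21} are linear combinations of
\begin{align}
\cL_4[\cF]/e&=(\bar\DD^2-4i\psi_\mu\sigma^\mu\bar\DD+16\psi_\mu\sigma^{\mu\nu}\psi_\nu)\cF+c.c.,\label{L4}\\
\cL_5^j/e&=D^j+\lambda^j\sigma^\mu\bar\psi_\mu+\psi_\mu\sigma^\mu\bar\lambda^j
+\varepsilon^{\mu\nu\rho\sigma}A^j_\mu\partial_\nu b_{\rho\sigma},\label{L5}\\
\cL_6^{jM}/e&=\tfrac12\varepsilon^{\mu\nu\rho\sigma}A^j_\mu\partial_\nu A^M_{\rho\sigma}-\varphi^MD^j
+(i\lambda^j\psi^M-\varphi^M\lambda^j\sigma^\mu\bar\psi_\mu+c.c.).\label{L6}
\end{align}
For R-transformations $\bar\lambda^{(r)}=i\bar S$ and $D^{(r)}=-\frac14F_{ab}{}^{ba}+\frac32H_aH^a$. In the chiral density \eqref{L4},
\begin{equation}\label{F}
\cF=\cA+\DD^2\cB,\qquad \cA\in\cR,\quad\cB\in\TT,
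\end{equation}
where $\cB$ is $\cG$-invariant, and $\cA$ has R-charge $-2$ and is otherwise invariant.

By \eqref{alg} and \eqref{some}, $\DD^2\bar\DD_\da Z$ is a sum of products of one $\delta_IZ$ with one $\bar\lambda^i$ or $\bar T$. It has no free undotted index, so $\bar U$ cannot occur. Hence $\DD^2\bar\DD_\da Z$ is a quadratic polynomial in the $Z$. Let $\cJ$ be the ideal of $\cR$ generated by these polynomials. We write $\simeq$ for equality up to a total divergence.

\begin{theorem}\label{T1}
(i) Every real Lagrangian which is invariant up to a total divergence satisfies
\begin{equation}
\cL\simeq\cL_4[\cF]+\kappa_{jM}\cL_6^{jM}
\end{equation}
with $\cF$ as in \eqref{F} and uniquely determined real constants $\kappa_{jM}$.

(ii) One has $\cL_4[\DD^2\cB]\simeq0$ for every imaginary invariant $\cB$. Modulo these, the $\cF$ with $\cL_4[\cF]\simeq0$ form a real vector space whose dimension is the number of independent invariant quadratic forms on $\cG$. They correspond to the topological densities.

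(iii) The function $\cA$ in \eqref{F} can be absorbed in $\cB$ if and only if $\cA\in\cJ$.
\end{theorem}

The proof is completed in appendix \ref{appC}. The generators of $\cJ$ are the analogues of the familiar classical chiral ring relations \cite{CDSW}, and (iii) says that off-shell there are no others.

By (i), $\cL_6$ is indeed exceptional, whereas $\cL_5$ is not needed. Explicitly,
\begin{equation}\label{FI}
\cL_5^j\simeq\cL_4[\tfrac i4\bar\lambda'\bar\lambda^j].
\end{equation}
To show this, let $t$ be a real constant and substitute
\begin{equation}
\lambda'\to\lambda'+t\lambda^j,\qquad D'\to D'+tD^j,\qquad
b_{\mu\nu}\to b_{\mu\nu}+2t\,\partial_{[\mu}A^j_{\nu]} .
\end{equation}
This leaves $H_a$ unchanged and adds $tF_{ab}{}^j$ to $B_{ab}$. It commutes with the $\DD_A$, because the abelian multiplet obeys the homogeneous version of the relations for $\lambda',D',B_{ab}$. We apply it to the identity
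\begin{equation}
\cL_4[\tfrac i8\bar\lambda'\bar\lambda']\simeq
e\,(D'+\lambda'\sigma^\mu\bar\psi_\mu+\psi_\mu\sigma^\mu\bar\lambda'
+\tfrac14\varepsilon^{\mu\nu\rho\sigma}b_{\mu\nu}b_{\rho\sigma})
\end{equation}
from section 4 of \cite{B21}. The terms linear in $t$ give \eqref{FI} after one integration by parts.

The supersymmetric Einstein-Hilbert term is $-2M_{Pl}^2\cL_5^{(r)}$. The whole Lagrangian of the supergravity multiplet, equation (2.25) of \cite{B21}, is therefore one chiral density:
\begin{equation}\label{SG}
\cL_{SG}\simeq\cL_4\big[\tfrac12M_{Pl}^2\,\bar\lambda'\bar S+\tfrac1{16}(g_1'+2ig_2')\,\bar\lambda'\bar\lambda'\big].
\end{equation}

\section{Higher ghost numbers and candidate anomalies}\label{higher}

We write $c^a,\zeta^\alpha,\bar\zeta^\da$ for $\tilde\xi^a,\tilde\xi^\alpha,\tilde\xi^\da$ and put $\bar\vartheta^\da=c^{\da\alpha}\zeta_\alpha$, $\vartheta^\alpha=\bar\zeta_\da c^{\da\alpha}$. According to appendix B of \cite{B21}, $\cL_4$ and $\cL_6^{jM}$ are the 4-form parts of $\ts$-cocycles
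\begin{equation}\label{om}
\tilde\omega_4=\big(-4i\,\bar\vartheta\bar\vartheta\,\cF+O(c^3)\big)+c.c.\in\cI^4,\qquad
\tilde\omega_6^{jM}=\tilde C^j\tilde H^M+X^{jM},
\end{equation}
with $X^{jM}\in\cI^4$. Choose cocycles $\tilde\omega_4$ whose Lagrangians form a basis of the $\cL_4$ modulo total divergences, and call their span $\cN$. Choose also a complement $\cC$ of the cocycles in $\cI^4$. Since the $\ts X^{jM}=-\tilde F^j\tilde H^M$ are linearly independent, we may take $X^{jM}\in\cC$. We set $\cE=\cC\oplus\cI^{\geq5}$.

Each generator $P$ of the invariant polynomials on $\cG$ has a Chern-Simons form $q(\tilde C,\tilde F)$ with $\ts q=P(\tilde F)$. For an abelian factor $q=\tilde C^j$. We collect the pairs $(q,P(\tilde F))$ and $(\tilde Q^M,\tilde H^M)$ in one list $(u_\tau,y_\tau)$, numbered by nondecreasing degree, so that $\ts u_\tau=y_\tau$. Let $\cU$ and $\cP$ be the free graded commutative algebras on the symbols $u_\tau$ and $y_\tau$, respectively.

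Consider a nonconstant monomial $m\in\cU\otimes\cP$. Let $\tau$ be the smallest index in it and $|m|$ the total degree of its $y$-factors. We call $m$ \emph{initial} if it contains $u_\tau$ and $y_\tau m\neq0$. We call it \emph{critical} if in addition
\begin{equation}
|m|\leq4<|m|+\deg y_\tau .
\end{equation}
This adapts the Vey basis of a truncated Weil algebra \cite{God}, whose counterpart in Yang-Mills theory is reviewed in \cite{BBH}.

\begin{theorem}\label{T2}
Take the critical monomials, and the products of a monomial in $\cU$ (possibly $1$) with a basis element of $\cN$. Each of them can be made $\ts$-closed by adding an element of $\cU\otimes\cE$. The resulting cocycles form a basis of $H(\ts)$ in positive degrees.
\end{theorem}

Let $\pi$ set the supersymmetry ghosts $\xi,\bar\xi$ and their derivatives to zero. They generate an $s$-stable ideal, so $\pi s=s_0\pi$. Here $s_0$ is the BRST differential of the bosonic gauge symmetries, for which the gravitino is a matter field.

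\begin{theorem}\label{T3}
At every ghost number $g$ the map $\pi:H^{g,4}(s|d)\to H^{g,4}(s_0|d)$ is injective. In particular, a candidate anomaly is trivial whenever its part for the bosonic gauge symmetries can be removed by a local counterterm.
\end{theorem}

Both theorems are proved in appendix \ref{appC}. They hold also for new minimal supergravity with the same matter multiplets. There one omits $\lambda',D',B_{ab}$ and adds one pair $(u,y)$ for the 2-form gauge potential of the supergravity multiplet. Nothing else changes in the proofs.

We now spell out ghost number 1. In total degree 5, theorem \ref{T2} yields the forms $\tilde C^j\tilde\omega_4$, one Chern-Simons form for each independent invariant cubic form on $\cG$, and the monomials $\tilde C^j\tilde C^k\tilde H^M$ ($j<k$) and $\tilde Q^M\tilde H^N$ ($M<N$). For the third type one has
\begin{equation}
\ts\,(\tilde C^j\tilde C^k\tilde H^M+\tilde C^jX^{kM}-\tilde C^kX^{jM})=\tilde F^jX^{kM}-\tilde F^kX^{jM}\in\cI^6 .
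\end{equation}
The other three types are mapped into $\cI^6$ as they stand. Since $H^6(\cI)=0$ (lemma \ref{cov}), each is completed by an element of $\cI^5$. Such elements are annihilated by $\pi$, because $\pi\tilde\xi^A$ is linear in the four anticommuting $c^a$. Thus the candidate anomalies have a basis whose images under $\pi$ are, up to normalization,
\begin{equation}\label{anom}
\begin{aligned}
&\mbox{the consistent chiral anomalies},\qquad &&C^j\cL_4[\cF],\\
&C^j\cL_6^{kM}-C^k\cL_6^{jM}\quad(j<k),&&
e\,\varepsilon^{\mu\nu\rho\sigma}Q^M_\mu\partial_\nu A^N_{\rho\sigma}\quad(M<N).
\end{aligned}
\end{equation}
Here $Q^M_\mu$ is the ghost of $A^M_{\mu\nu}$, and $\cL_4[\cF]$ runs through a basis modulo total divergences. By theorem \ref{T3} the supersymmetric completion of each entry is unique up to trivial terms.

\section{Discussion}\label{disc}

Without linear multiplets, the single formula \eqref{L4} gives all invariant actions. This distinguishes the formulation from new minimal supergravity, where the Einstein-Hilbert and Fayet-Iliopoulos terms are exceptional \cite{B93,B96}. In superspace language \eqref{FI} corresponds to the standard chiral form of the coupling of a tensor multiplet prepotential to a vector multiplet, see e.g.\ \cite{K04}. The multiplet of $\lambda'$ plays the role of that prepotential for the compensator \cite{ADJT}. Here it is a tensor, and so it may appear in $\cA$.

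Theorem \ref{T3} is compatible with the supersymmetry anomalies discussed in \cite{Pap,FIR}, which accompany anomalies of R-symmetry or of flavour symmetries. The theorem shows that a nontrivial supersymmetry anomaly always has a nontrivial bosonic companion.

The results are local in spacetime and in field space. They do not classify counterterms that are invariant only on-shell, or deformations of the gauge transformations, for which antifields are needed. Polynomiality in $D'$ and $B_{ab}$ matters for theorem \ref{T1}(iii). If one may divide by $\DD^2(\lambda'\lambda')$, as in the construction of \cite{CFTV}, every $\cA$ equals $\DD^2[\cA\,\lambda'\lambda'/\DD^2(\lambda'\lambda')]$.

\appendix

\section{Cohomology of the spinorial derivatives}\label{appA}

\paragraph{Generators.}
We use the jet coordinates of sections 3 and 4.1 of \cite{B96}. Let $v$ denote $x^\mu$ and the symmetrized derivatives $\partial_{(\mu_1}\cdots\partial_{\mu_n}\Phi_{\nu)}$, $n\geq0$, where $\Phi_\nu$ is one of
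\[
e_\nu{}^a,\quad\omega_\nu{}^{ab},\quad\psi_\nu,\quad\bar\psi_\nu,\quad A^{(r)}_\nu,\quad A^i_\nu,\quad A^M_{\nu\rho},\quad Q^M_\nu .
\]
The $\ts v$, together with $\tilde\xi^A,\tilde C^I,\tilde Q^M$, replace $dx^\mu$ and the remaining ghost variables. The remaining variables of ghost number 0 are replaced by independent components of the symmetrized supercovariant derivatives of the tensors in table 1. We call these components generators.

The one new point concerns $b_{\mu\nu}$, which has no ghost. Its jets split into the $n$th derivatives of its curl and the $\partial_{(\mu_1}\cdots\partial_{\mu_n}b_{\nu)\rho}$. We replace the former by derivatives of $H_a$ and the latter by $\DD_{(a_1}\cdots\DD_{a_n}B_{b)c}$. Assign them the dimensions $n+1$ and $n+2$. Assign $0,\frac12,1,1$ to $e_\mu{}^a,\psi_\mu$, the vector fields and $A^M_{\mu\nu}$, with each derivative adding 1. Every generator is then the variable it replaces, with indices converted by the vierbein, plus terms built from variables of lower dimension. The change of coordinates is thus invertible by induction, and $\TT$ is freely generated.

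\paragraph{Filtration.}
Insert a parameter $g_1$ of dimension 2 in front of the two extra terms in \eqref{deform}. All relations of the tensor calculus are then homogeneous, with $\DD_\alpha$ and $\DD_a$ of dimensions $\frac12$ and 1. They also preserve the number of tensors from chiral and linear multiplets. The second relation \eqref{deform} is used to eliminate $\DD_{[a}B_{bc]}$, so no negative power of $g_1$ arises. For a generator $t$ put
\[
\nu(t)=\begin{cases}\dim t-1&\mbox{for chiral and linear multiplets},\\ \dim t-\frac12&\mbox{otherwise},\end{cases}
\]
and extend $\nu$ additively. It takes values in $\frac12\mathbb N_0$, and the only generators with $\nu=0$ are $\phi,\bar\phi,\varphi$. A term of $\DD_\alpha t$ with $n$ generators and a factor $g_1^{\,l}$ has
\[
\nu=\nu(t)+\tfrac12-2l-\tfrac12(n-1),
\]
and $n=0$ requires $l\geq1$. Setting $g_1=1$ again, we obtain
\begin{equation}\label{lead}
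\DD_\alpha=D_\alpha+\mbox{terms which do not raise $\nu$},
\end{equation}
where $D_\alpha$ is the part with $n=1$, $l=0$ and raises $\nu$ by $\frac12$. Likewise $\bar\DD_\da$ and $\DD_a$ have leading parts $\bar D_\da$ and $\partial_a$.

These leading parts are the operators of a linearized theory. It is new minimal supergravity with the given matter and one more abelian gauge multiplet, whose tensors are $\lambda',D',B_{ab}$. Let $J$ be the span of its fields and their derivatives, which is a free module over $\mathbb C[\partial_a]$. The span $V$ of the generators is the subspace of gauge invariant elements of $J$. Indeed, the complementary coordinates are among the $v$ and have independent gauge variations.

\paragraph{One supercharge.}
Let undotted indices take the values $\pm$. The \emph{weight} of a tensor component is the number of its lower $+$ indices minus the number of its lower $-$ indices. Thus $\DD_+$ has weight 1 and squares to zero.

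\begin{lemma}\label{lin}
The cohomology of $D_+$ on $V$ vanishes at positive weight. At weight $0$ the $Z$ form a basis. At weight $-1$ it is spanned by the $\partial_{-\da}Z$ and $\psi^M_-$.
\end{lemma}

\begin{proof}
Let $V_r$ be spanned by row $r$ of table 1 and its derivatives. Different rows involve different elementary fields, so $V=V_1\oplus V_2\oplus V_3$. We have $D_+V_1\subset V_2$, $D_+V_2\subset V_3$ and $D_+V_3=0$. Put $p_1=\partial_{+\dot1}$ and $p_2=\partial_{+\dot2}$. Since $\{D_+,\bar D_\da\}=-2i\partial_{+\da}$, both $p_1x$ and $p_2x$ are exact whenever $x$ is closed.

If $x\in V_1$ is closed, then $p_1x\in V_1\cap D_+V=0$. Hence $x=0$, and $D_+$ is injective on $V_1$.

If $x\in V_2$ is closed, write $p_1x=D_+z_1$ and $p_2x=D_+z_2$ with $z_1,z_2\in V_1$. Injectivity gives $p_2z_1=p_1z_2$. As $J$ is free and $p_1,p_2$ are coprime, $z_1=p_1z$ for some $z\in J$. The gauge variation of $z$ is annihilated by $p_1$ and so vanishes. Thus $z\in V$, and $p_1(x-D_+z)=0$ gives $x=D_+z$. (This is the mechanism of the acyclicity lemma of commutative algebra.)

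The cohomology is therefore $V_3/D_+V_2$. It is annihilated by $p_1,p_2$, so it is spanned by the tensors of row 3 and their $\partial_{-\da}$-derivatives. By \eqref{some}, $F$ and $\psi^M_+$ are exact, and
\[
D_\alpha H_{\beta\dbe}=a_1\bar U_{\alpha\beta\dbe}+a_2\varepsilon_{\alpha\beta}\bar S_\dbe,\qquad a_1\neq0 .
\]
This removes $\bar U_{++\dbe}$ and expresses $\bar U_{+-\dbe}$ through $\bar S_\dbe$. There remain $Z$, $\psi^M_-$ and $\bar U_{--\dbe}$, of weights $0,-1,-2$. Each $\partial_{-\da}$ lowers the weight by 1. Finally, by dimension and weight, an exact combination of the $Z$ would be a combination of the $D_+H_{-\dbe}$. It vanishes because $a_1\neq0$.
\end{proof}

For polynomials, the K\"unneth formula shows that the cohomology of $D_+$ on $\TT$ is freely generated by its cohomology on $V$. In the smooth case we first split off the tensor factor made of functions of $\phi,\bar\phi,\varphi,\chi_+,\psi_+^M$. On it
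\[
D_+=\chi^m_+\,\partial/\partial\phi^m+\psi^M_+\,\partial/\partial\varphi^M .
\]
By the Poincar\'e and Dolbeault lemmas on convex sets, its cohomology consists of the holomorphic functions of $\bar\phi$. Primitives stay in our class of functions after projection onto finitely many isotypic components of the compact closure of the group acting on $\phi$. The other factor is polynomial. In both cases,
\begin{equation}\label{kun}
H(D_+,\TT)\ \mbox{is}\ \begin{cases}0&\mbox{at positive weight},\\ \cR&\mbox{at weight }0,\\
\mbox{spanned over $\cR$ by }\partial_{-\da}Z,\ \psi^M_-&\mbox{at weight }-1.\end{cases}
\end{equation}

\begin{lemma}\label{nonlin}
(a) A $\DD_+$-closed element of $\TT$ is $\DD_+$-exact if its weight is positive. If its weight is $0$, it is exact up to an element of $\cR$.

(b) An element of $\cR$ is $\DD_+$-exact if and only if it lies in $\cJ$, and then it lies in $\DD^2\TT$.
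\end{lemma}

\begin{proof}
(a) By \eqref{lead}, the part of highest $\nu$ of a closed element is $D_+$-closed. By \eqref{kun} it equals $D_+h+\cA$ with $\cA\in\cR$, where $\cA=0$ at positive weight. Subtracting the closed element $\DD_+h+\cA$ lowers $\nu$. The process ends after finitely many steps.

(b) For $a\in\cR$ one has $a\,\DD^2\bar\DD_\da Z=\DD^2(a\,\bar\DD_\da Z)$, and $\DD^2$ is proportional to $\DD_+\DD_-$. Conversely, let $\DD_+f\in\cR$ with $f$ of weight $-1$. Then $D_+$ maps the top part of $f$ into $\cR$, and hence to zero by \eqref{kun}. The leading part of $\DD_-\bar\DD_\da Z$ is $-2i\partial_{-\da}Z$. By \eqref{kun} we can thus lower $\nu(f)$ by subtracting an exact term and an $\cR$-linear combination of the $\DD_-\bar\DD_\da Z$ and $\psi^M_-$. This changes $\DD_+f$ by an element of $\cJ$. Induction gives the claim.
\end{proof}

Let $\mathfrak{sl}_2$ be the part of the complexified Lorentz algebra that acts on undotted indices, and let $\dd=\zeta^\alpha\DD_\alpha$. The next lemma is the analogue of the QDS theorem of \cite{B96}.

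\begin{lemma}\label{qds}
Let $f\in\TT[\zeta]$ be $\mathfrak{sl}_2$-invariant and homogeneous of degree $n$ in $\zeta$, with $\dd f=0$. If $n\geq1$, then $f=\dd h$ with $h$ invariant. If $n=0$, then $f\in\cR+\DD^2\TT$.
\end{lemma}

\begin{proof}
Let $E\in\mathfrak{sl}_2$ be the raising operator, with $[E,\DD_+]=0$ and $[E,\DD_-]=\DD_+$. An invariant $f$ is equivalent to its coefficient $x=f_{+\dots+}$, which can be any element of weight $n$ with $Ex=0$. On this coefficient $\dd$ acts as $\DD_+$.

By lemma \ref{nonlin}, $x=\DD_+z$ with $z$ of weight $n-1$, after subtracting an element of $\cR$ if $n=0$. Now $Ez$ is closed and has weight $n+1>0$. Hence $Ez=\DD_+w$ with $w$ of weight $n$.

$\TT$ is a sum of finite dimensional $\mathfrak{sl}_2$-modules. For $n\geq1$ we can therefore write $w=Ew'$. Then $z-\DD_+w'$ is annihilated by $E$ and defines $h$. For $n=0$ we have $w=w_0+Ew'$ with $w_0$ invariant. Then $z-\DD_+w'-\DD_-w_0$ is annihilated by $E$ and has weight $-1$, so it vanishes. This gives $x=\DD_+\DD_-w_0$.
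\end{proof}

The complex conjugate statements hold for $\bar\dd=\bar\zeta^\da\bar\DD_\da$. Since $\cG$ acts completely reducibly, a primitive can always be projected onto the required $\cG$-type. We do so below without further mention.

\section{Covariant solutions of the descent equations}\label{appB}

On $\cI$ we decompose $\ts$ by the degree in $c^a$:
\begin{equation}
\ts=\Delta+(\dd+\bar\dd)+\mbox{terms raising the $c$-degree},\qquad
\Delta=2i\,\zeta\sigma^a\bar\zeta\,\frac{\partial}{\partial c^a}.
\end{equation}
We use the following result, which is lemma 2.4 of \cite{B10} in spinor notation. Every $\Delta$-closed polynomial in $c,\zeta,\bar\zeta$ has the form
\begin{equation}\label{sac}
P(\bar\vartheta,\zeta)+P'(\vartheta,\bar\zeta)+a\,\Theta+\Delta\eta,\qquad\Theta=c^b\,\zeta\sigma_b\bar\zeta ,
\end{equation}
with polynomials $P,P',\eta$ and a constant $a$, and all these expressions are closed. In positive degree $P$ and $P'$ are the restrictions to $\bar\zeta=0$ and $\zeta=0$, respectively. They have $c$-degree at most 2.

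The two halves of $\tilde\omega_4$ in \eqref{om} are separately closed, as one sees on replacing $\cF$ by $i\cF$. Let $\tilde\omega[\cF,\cF']$ be their sum, with an independent function $\cF'$ of the conjugate type in place of $\bar\cF$.

\begin{lemma}\label{cov}
(a) $H^G(\cI)=0$ for $G\geq5$.

(b) Every class in $H^4(\cI)$ is represented by some $\tilde\omega[\cF,\cF']$.

(c) This form is exact in $\cI$ if and only if $(\cF,\cF')=(\DD^2\cB,-\bar\DD^2\cB)$ for an invariant $\cB\in\TT$.
\end{lemma}

\begin{proof}
Let $\omega=\omega_p+\omega_{p+1}+\dots$ be a cocycle of degree $G\geq4$, expanded by $c$-degree. Then
\begin{equation}\label{two}
\Delta\omega_p=0,\qquad \Delta\omega_{p+1}+(\dd+\bar\dd)\omega_p=0 .
\end{equation}
By \eqref{sac} we may assume $\omega_p=P+P'$, after subtracting a coboundary. Setting $\bar\zeta=0$ in \eqref{two} gives $\dd P=0$. The monomials in $\bar\vartheta$ are $\mathfrak{sl}_2$-invariant and independent over $\TT[\zeta]$. So lemma \ref{qds} applies to their coefficients in $P$, with $n=G-2p$. The same holds for $P'$.

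Unless $(G,p)=(4,2)$, we obtain $P=\dd Y(\bar\vartheta,\zeta)$ and $P'=\bar\dd Y'(\vartheta,\bar\zeta)$. Subtracting $\ts(Y+Y')$ replaces $\omega_p$ by $-\bar\dd Y-\dd Y'$. This is $\Delta$-closed and vanishes both at $\zeta=0$ and at $\bar\zeta=0$. By \eqref{sac} it is $\Delta$-exact and can be removed. We have thereby raised $p$.

If $(G,p)=(4,2)$, lemma \ref{qds} gives $P=-4i\bar\vartheta\bar\vartheta\cF$ with $\cF$ as in \eqref{F}, and similarly for $P'$. Subtracting $\tilde\omega[\cF,\cF']$ raises $p$. Since $p\leq4$, this proves (a) and (b). It also shows that the class of a 4-cocycle of order $c^2$ is determined by its $c^2$-part at $\bar\zeta=0$ and at $\zeta=0$.

For (c), note that $\Delta(\bar\vartheta_\da c^{\da\beta})$ is a nonzero multiple of $\Theta\zeta^\beta$. Hence there are nonzero constants $a,a'$ such that
\[
\rho_\cB=\Theta\cB+a\,\bar\vartheta_\da c^{\da\beta}\DD_\beta\cB+a'\,\vartheta^\alpha c_{\alpha\dbe}\bar\DD^\dbe\cB
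\]
satisfies $\ts\rho_\cB=O(c^2)$ for every invariant $\cB$. At $\bar\zeta=0$ the $c^2$-part of $\ts\rho_\cB$ arises only from $\dd$ acting on the second term, because $T_{\alpha b}{}^{\dot\gamma}=0$. It is a nonzero multiple of $\bar\vartheta\bar\vartheta\,\DD^2\cB$. The restriction to $\zeta=0$ is analogous. Therefore $\tilde\omega[\gamma\DD^2\cB,\gamma'\bar\DD^2\cB]$ is exact, with nonzero constants $\gamma,\gamma'$ that do not depend on the field content. For $\cB=\phi\bar\phi$ in flat space its Lagrangian is $\gamma+\gamma'$ times a nontrivial kinetic term, up to a total divergence. Hence $\gamma'=-\gamma$.

Conversely, let $\tilde\omega[\cF,\cF']=\ts\eta$ with $\eta\in\cI^3$. As $\ts\eta=O(c^2)$, equations \eqref{two} hold for $\eta$ at $p=0$ and, once $\eta_0$ is removed, at $p=1$. In both cases $n=3-2p\geq1$, so the above reduction applies, except that a $\Theta$-term may remain. Modulo a coboundary we get $\eta=\rho_\cB+\eta_2+\eta_3$ with $\Delta\eta_2=0$. Since $\eta_2$ is linear in $\zeta,\bar\zeta$, \eqref{sac} forces $\eta_2=0$. At order $c^2$ the form $\eta_3$ contributes only $\Delta\eta_3$, which vanishes at $\bar\zeta=0$ and at $\zeta=0$. Thus $(\cF,\cF')=\gamma(\DD^2\cB,-\bar\DD^2\cB)$.
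\end{proof}

\section{Proofs of the theorems}\label{appC}

Multiplication by the cocycles $y_\tau$ makes $\cI$ a differential graded $\cP$-module. For any such module $\cM$ that is bounded below, we give $\cU\otimes\cM$ the differential which extends that of $\cM$ by $u_\tau\mapsto y_\tau$. The filtration by the degree in $\cU$ is finite in each total degree. Hence a module map that is an isomorphism in cohomology (a quasi-isomorphism) remains one after tensoring with $\cU$.

\begin{lemma}\label{red}
(a) $H(\ts)\cong H(\cU\otimes\cI)$.

(b) $\cP^G\to H^G(\cI)$ is an isomorphism for $G\leq3$, and the sequence $0\to\cP^4\to H^4(\cI)\to H^4(\ts)$ is exact.
\end{lemma}

\begin{proof}
(a) By \eqref{brst} the pairs $(v,\ts v)$ decouple, and they are contractible. There remains the complex $\TT[\tilde\xi,\tilde C,\tilde Q]$, into which $\cU\otimes\cI$ is mapped by substitution. Filter both complexes by the degree in the $\tilde\xi^A$. On $\cU\otimes\cI$ the induced differential is zero. On the target it is the Lie algebra differential of $\cG$ with values in the completely reducible module $\TT[\tilde\xi,\tilde Q]$. For reductive $\cG$ its cohomology is the product of the invariants with the exterior algebra on the $q(\tilde C,0)$ \cite{BBH}. This is $\cU\otimes\cI$. The filtrations are finite in each degree, so (a) follows.

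(b) Let $\cK$ be the mapping cone of $\cP\to\cI$. The cohomology of $\cU\otimes\cP$ consists of the constants. By (a) and \eqref{apl}, $H^G(\cU\otimes\cK)$ therefore vanishes for $G\leq3$ and equals $H^4(\ts)$ for $G=4$.

Suppose that $H(\cK)$ vanishes below degree $G$. Since all $u_\tau$ have positive degree, $(\cU\otimes\cK)/\cK$ has no cohomology in degrees up to $G$. Hence $H^G(\cK)\cong H^G(\cU\otimes\cK)$. Induction gives $H^G(\cK)=0$ for $G\leq3$ and $H^4(\cK)\cong H^4(\ts)$. The long exact sequence of the cone yields (b).
\end{proof}

\begin{proof}[Proof of theorem \ref{T2}]
$\cE$ is a differential $\cP$-submodule of $\cI$, and it is acyclic by lemma \ref{cov}(a). By lemmas \ref{cov}(b) and \ref{red}(b), $H^4(\cI)=\cP^4\oplus\cN$. Put $\bar\cP=\cP/\cP^{\geq5}$ and let the $y_\tau$ act on $\cN$ as zero. Since $\cI/\cE$ vanishes above degree 4, both maps in
\[
\cI\longrightarrow\cI/\cE\longleftarrow\bar\cP\oplus\cN
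\]
are module maps, and both are quasi-isomorphisms. Hence
\begin{equation}
H(\ts)\cong H(\cU\otimes\bar\cP)\oplus(\cU\otimes\cN).
\end{equation}
A cocycle on the right is lifted by adding an element of the acyclic complex $\cU\otimes\cE$.

It remains to compute $H(\cU\otimes\bar\cP)$. In an initial monomial $m$ with smallest index $\tau$, replace one factor $u_\tau$ by $y_\tau$. This gives a bijection $m\mapsto m'$ from the initial monomials to the other nonconstant monomials. Moreover $\ts m$ is a nonzero multiple of $m'$ plus initial monomials. So $\cU\otimes\bar\cP$ has a basis consisting of $1$, the pairs $m,\ts m$ with $m$ initial and $|m'|\leq4$, and the critical monomials. The latter are closed in $\cU\otimes\bar\cP$, because no $y$ with a larger index has smaller degree than $y_\tau$. Together with $1$ they form a basis of the cohomology.
\end{proof}

\begin{proof}[Proof of theorem \ref{T1}]
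The critical monomials of degree 4 are the $\tilde C^j\tilde H^M$, and $\tilde\omega_6^{jM}$ are their completions. Theorem \ref{T2} and \eqref{apl} give (i) on taking real parts.

By lemma \ref{red}(b), the Lagrangian of $\tilde\omega[\cF,\cF']$ is a total divergence exactly when its class in $H^4(\cI)$ lies in $\cP^4$. By lemma \ref{cov}, such pairs modulo the pairs $(\DD^2\cB,-\bar\DD^2\cB)$ form a space isomorphic to $\cP^4$, the space of invariant quadratic forms. Both spaces of pairs are stable under the conjugation $(\cF,\cF')\mapsto(\bar\cF',\bar\cF)$, which acts as $\cB\mapsto-\bar\cB$. Taking its fixed points gives (ii). Part (iii) is lemma \ref{nonlin}(b).
\end{proof}

\begin{proof}[Proof of theorem \ref{T3}]
Let $\cI_0$ be the analogue of $\cI$ for $\ts_0=s_0+d$. It consists of the invariant polynomials in $c^a$ whose coefficients are ordinary gauge covariant tensors, now including $\psi_a$. It vanishes above degree 4. The proof of lemma \ref{red} did not use supersymmetry and applies to $\ts_0$ and $\cI_0$, with the gravitino omitted from the variables $v$. The map $\pi:\cI\to\cI_0$ is a map of $\cP$-modules. By lemma \ref{red}(b) for both complexes, it is an isomorphism on $H^G$ for $G\leq3$.

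It is injective on $H^4$. Indeed, let $\omega\in\cI^4$ be closed and $\pi\omega$ exact. As $\pi$ does not change terms of ghost number 0, the Lagrangian of $\omega$ is a total divergence. The class of $\omega$ then lies in $\cP^4$. It vanishes because $\cP^4\to H^4(\cI_0)$ is injective.

Choose $\cC_0\subset\cI_0^4$ which maps isomorphically onto a complement of $\pi H^4(\cI)$ in $H^4(\cI_0)$. Being of top degree, $\cC_0$ is a differential $\cP$-submodule. By construction $\cI\to\cI_0/\cC_0$ is a quasi-isomorphism. Therefore the composite
\[
H(\ts)\cong H(\cU\otimes\cI)\stackrel{\pi}{\longrightarrow}H(\cU\otimes\cI_0)\longrightarrow H\big(\cU\otimes(\cI_0/\cC_0)\big)
\]
is an isomorphism. Since $H(\cU\otimes\cI_0)\cong H(\ts_0)$, the map $\pi:H(\ts)\to H(\ts_0)$ is injective. With \eqref{apl} and its analogue for $s_0$ this is the claim.
\end{proof}

\end{document}
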